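\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sE}{\mathscr E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\LARGE\sffamily An $h$-principle for a critical singular stochastic elliptic PDE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{0.85\textwidth}\small
\textbf{\textsf{Abstract.}} We study the energy-critical equation
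$$(-\Delta+a)u=u^5+f(\cdot,u)+\sigma\xi u$$
on a three dimensional torus or smooth bounded domain, where $\xi$ is a spatial white noise. For $\sigma=0$ it may have no non-trivial solution. We prove that for every $\sigma>0$, almost surely, for all potentials $a\in L^2$ and all $f$ of at most quartic growth, its finite energy solutions are \emph{dense in $L^p$ for every $p<5$}. No parity or smallness condition is needed. The exponent is sharp, as the solutions are nowhere dense in $L^5$. When $f=0$ and the linear part is positive, the closure of the set of positive solutions is the convex set of all non-negative supersolutions, at least $M^{cM}$ positive solutions are bounded by $M$ for large $M$, and a ground state exists. The solutions are built from a diverging number of bubbles, each pinned by a rare small-scale fluctuation of the noise.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

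Let $\T$ be a flat three dimensional torus of any side length. Let $\Omega$ be either $\T$ or a connected open subset of $\T$ with smooth boundary, on which we impose the Dirichlet condition. This includes all smooth bounded domains of $\R^3$. A white noise $\xi$ on $\T$ is the centered Gaussian distribution whose covariance is the scalar product of $L^2(\T)$. Its H\"older regularity is $(-3/2)^-$. Given $\sigma>0$, the \emph{Anderson operator} is formally
$$Hu=\Delta u+\sigma\xi u.$$
The product in this formula is ill-defined, and $H$ is obtained by mollifying the noise, subtracting a diverging constant and taking a limit of resolvents. This was done in dimension two by Allez \& Chouk \cite{AC}, and in dimension three by Gubinelli, Ugurcan \& Zachhuber \cite{GUZ} and Labb\'e \cite{Lab}. Matsuda \& van Zuijlen \cite{MvZ} and Mouzard \& Ouhabaz \cite{MO} later built $H$ from its quadratic form.

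Well-posedness results for singular stochastic PDEs usually rest on a small parameter or on convexity, and little is known about the set of solutions of an elliptic equation when neither is available. Bailleul, Eulry \& Robert \cite{BER} took up this question for $(-H+a)u=f(\cdot,u)$ on a closed surface. They obtained one non-trivial solution from a linking theorem, and a sequence of solutions when $f$ is odd. Constrained minimizers were studied by Zhang \& Duan \cite{ZD} and Mackowiak \cite{Mac}. These works are set in dimension at most two, where polynomial nonlinearities are subcritical, and their conclusions parallel those known without noise.

We consider here the three dimensional equation with critical growth
\begin{equation}\label{EqMain}
(-H+a)u=u^5+f(\cdot,u)\qquad\text{in }\Omega,
\end{equation}
for which we know of no earlier existence result. Without noise, and with $f=0$, this is the Brezis--Nirenberg problem \cite{BN}, which is very rigid in dimension three. In a ball with $a=0$ its only solution is $0$, by Pohozaev's identity \cite{Poh}. On a torus with a small constant $a>0$ its only positive solution is constant \cite{BLi}. Positive solutions obey a priori bounds under a positive mass condition \cite{LZ}. Ground states exist only under the opposite sign condition on the Green function \cite{Dru}, and never for large constant $a$ \cite{HV}.

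An arbitrarily weak white noise destroys this rigidity. The following statements hold almost surely, simultaneously for all $a\in L^2(\Omega)$.
\begin{itemize}
\item[--] For every $f$ of at most quartic growth, the continuous finite energy solutions of \eqref{EqMain} are dense in $L^p(\Omega)$ for all $p<5$, and nowhere dense in $L^5(\Omega)$. Every ball of $L^p(\Omega)$, $p<5$, contains at least $M^{cM}$ solutions bounded by $M$, for large $M$ (Theorem \ref{ThmDense}).
\item[--] If $f=0$ and $-H+a$ is positive, the closure in $L^p(\Omega)$, $p<5$, of the set of positive solutions is
$$\big\{u\geq0\,;\ (-H+a)u\geq u^5\big\}.$$
A Baire generic element of this convex set solves the equation in a very weak sense and is unbounded on every open set (Theorem \ref{ThmPositive}).
\item[--] Under the same conditions there is a ground state, however large $a$ is (Theorem \ref{ThmGround}).
\end{itemize}
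So a single, fixed, semilinear elliptic equation satisfies an $h$-principle: below the exponent $5$ it puts no constraint on the limits of its solutions, and Fatou's lemma gives the only constraint on the limits of its positive solutions.

The mechanism is a coincidence of scales. The energy of a bubble of width $\eps$ changes by $O(\eps)$ under a bounded potential. It changes at order $\eps^{1/2}$ under white noise, and also at order $\eps^{1/2}$ in the presence of a bounded background solution. A large fluctuation of the noise can therefore pin a bubble whatever the other bubbles do, provided their total field remains bounded. Such fluctuations occur in a fixed proportion of the cells of size $\eps$. Seen from afar a bubble is a point source of intensity $\eps^{1/2}$, so about $\eps^{-1/2}$ well placed bubbles imitate any given source term.

Several ingredients have deterministic ancestors. The reduction to the parameters of a bubble goes back to Bahri and Rey, see \cite{Rey}. Ambrosetti \& Malchiodi \cite{AM}, Berti \& Malchiodi \cite{BM} and Brendle \cite{Bre} designed metrics in higher dimensions that pin bubbles. Druet \& Laurain \cite{DL} showed that well chosen small bounded potentials defeat Pohozaev's obstruction in dimension three. Wei \& Yan \cite{WY} let the number of bubbles diverge, in symmetric configurations. The splitting into inner and outer problems follows del Pino, Kowalczyk \& Wei \cite{DKW}. The macroscopic source term is reminiscent of Cioranescu \& Murat \cite{CM}, and we use Baire's theorem as De Lellis \& Sz\'ekelyhidi \cite{DS} do for the Euler equations.

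Section \ref{SecBasics} describes the Green operator of $H$ at small scales and locates the useful fluctuations of the noise. Section \ref{SecWeak} contains the gluing construction and the density theorem. Section \ref{SecPositive} deals with positive solutions.

\medskip
\noindent\textbf{\textsf{Notation --}} {\it We write $\|\cdot\|_p$ for the $L^p$ norm, $d$ for the distance on $\T$, $B_R$ for the ball of radius $R$ centered at the origin of $\R^3$, $\jy=1+|y|$, and $\Gamma=(-\Delta)^{-1}$ for the Newtonian potential on $\R^3$. When $\Omega=\T$ the space $H^1_0(\Omega)$ is $H^1(\T)$. Implicit constants may depend on the realization of the noise.}

\section{Basics on the Anderson operator}\label{SecBasics}

We put the operator in divergence form in Subsection \ref{SubBasic} and expand its inverse at small scales in Subsection \ref{SubGreen}. The only probabilistic argument of the paper is in Subsection \ref{SubFav}.

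\subsection{Basic results}\label{SubBasic}

Set $X=(1-\Delta)^{-1}\xi$. We take one fact from the theory of singular stochastic PDEs. See Section 2.2 of \cite{GUZ}, and \cite{MvZ} for the Dirichlet condition. (The random fields of \cite{GUZ} are homogeneous polynomials in the noise, so the value of $\sigma$ plays no role, and a dilation trades the side length of $\T$ for $\sigma$.)

\begin{itemize}
\item[--] Almost surely there are a function $W$ and a distribution $Z$ on $\T$, with
$$X,W\in C^{\alpha}\ \text{ for all }\alpha<\tfrac12,\qquad W-\sigma X\in C^{1/2},\qquad Z\in C^{-1+\delta}\ \text{ for some }\delta>0,$$
such that $-H$ is the self-adjoint operator on $L^2(\Omega)$ associated with the closed form
$$u=e^Wv\longmapsto\int e^{2W}|\nabla v|^2+\langle Z,v^2\rangle,\qquad u\in\sE:=e^WH^1_0(\Omega).$$
\end{itemize}
Changing the renormalization by a finite constant only shifts the potential $a$. Fix $a\in L^2(\Omega)$, and denote by $\cQ$ the form of $-H+a$ on $\sE$ and by $\fD$ the domain of this operator, with its graph norm.

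\begin{lem}\label{LemGround}
There are a constant $m\in\R$ and a function $h$ on $\T$, with $h-\sigma X\in C^{1/2}$, such that $\sE=e^hH_0^1(\Omega)$ and
$$\cQ(u)+m\|u\|_2^2=\int e^{2h}\big(|\nabla v|^2+v^2\big),\qquad u=e^hv\in\sE.$$
\end{lem}

\begin{proof}
Extend $a$ by $0$ and consider $\cQ$ on the whole torus. Write $Z=\dv b+b_0$ with $b$ and $b_0$ bounded. The lower order terms are infinitesimally form bounded, so $\cQ$ has a lowest eigenvalue $\mu$. Since $\cQ(|u|)=\cQ(u)$, there is an associated eigenfunction $e^Wv_0\geq0$. It solves
$$-\dv\big(e^{2W}\nabla v_0-bv_0\big)=b\cdot\nabla v_0-b_0v_0+(\mu-a)e^{2W}v_0.$$
By local boundedness and Harnack's inequality \cite{Sta}, $v_0$ lies between two positive constants. The right hand side is then in $L^2\subset W^{-1,6}$. The $L^p$ theory for continuous coefficients \cite[Chapter 7]{GM} gives $v_0\in W^{1,6}\subset C^{1/2}$. In particular, multiplication by $v_0^{\pm1}$ preserves $H^1_0(\Omega)$. Testing the equation against $v_0v^2$, for smooth $v$, gives
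$$\cQ(e^Wv_0v)=\int e^{2W}v_0^2\big(|\nabla v|^2+\mu v^2\big).$$
Take $h=W+\ln v_0$ and $m=1-\mu$.
\end{proof}

Set
$$A=-H+a+m,\qquad G=A^{-1},\qquad P_t=e^{-tA}.$$
By Lemma \ref{LemGround} the operator $A$ is conjugate to a uniformly elliptic operator in divergence form. It has compact resolvent, $\sE$ embeds in $L^6(\Omega)$, and the following classical facts apply. See \cite{SC} for the first one and \cite{Sta}, \cite[Chapter 8]{GT} for the other two.
\begin{itemize}
\item[--] The kernel of $P_t$ is positive on $\Omega\times\Omega$ and at most $Ct^{-3/2}e^{-d(x,y)^2/Ct}$ for $t\leq1$. One has $P_te^h\leq e^h$, and
\begin{equation}\label{EqGreen}
0\leq G(x,y)\lesssim d(x,y)^{-1}.
\end{equation}
In particular $P_t$ is strongly continuous on $L^p(\Omega)$, $1\le p<\infty$.
\item[--] The space $\fD=G(L^2)$ embeds in $C^\gamma(\overline\Omega)$ for some $\gamma\in(0,\frac12)$.
\item[--] If $z\in H^1_0(\Omega)$ solves $-\dv(e^{2h}\nabla z)+e^{2h}z=F_0-\dv F$, and $r>3$, then
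\begin{equation}\label{EqStamp}
\|z\|_{H^1}\lesssim\|F\|_2+\|F_0\|_{6/5},\qquad\|z\|_\infty\lesssim\|F\|_r+\|F_0\|_{r/2}.
\end{equation}
\end{itemize}

\subsection{The Green operator at small scales}\label{SubGreen}

From now on $\eta$ is a small number of the form $2^{-n}$, and
$$\eps=\eta^2,\qquad R=1/\eta.$$
The bubbles will have width $\eps$ and height $1/\eta$, and they will be of order $1$ at distance $\eta=R\eps$ from their center. Fix a small $r_0>0$ and let $x$ be a point with $B(x,r_0)\subset\Omega$. We identify this ball with a Euclidean ball. To a function $k$ on $B_R$ we associate the function $k^x$, supported in $B(x,\eta)$, and the function $\sG_xk$ on $B_R$, defined by
$$k^x(x+\eps y)=\eta^{-5}k(y),\qquad \sG_xk(y)=\eta\,(Gk^x)(x+\eps y)\qquad(y\in B_R).$$
A function $k$ defined on $\R^3$ is first restricted to $B_R$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For any $x\in\T$ and any smooth $\psi$ on $\R^3$ set
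$$\xi_x(\psi)=\eps^{-3/2}\Big\langle\xi,\ \chi\Big(\frac{\cdot-x}{\eta}\Big)\psi\Big(\frac{\cdot-x}{\eps}\Big)\Big\rangle.$$
In law, this is a white noise on $\R^3$ tested against $\chi(\eta\,\cdot)\psi$.

\begin{prop}\label{PropGreen}
Let $k,k'$ be functions on $\R^3$ with $|k|,|k'|\leq\jy^{-4}$. The following estimates are uniform in $k,k',x$ and $\eta$.
\begin{enumerate}
\item[(a)] $|Gk^x|\lesssim\eta/(\eps+d(\cdot,x))$ on $\Omega$. If one only has $|k|\leq\jy^{-3}$, then $|\sG_xk|\lesssim1$ on $B_R$.
\item[(b)] $|\sG_xk-\Gamma k|\lesssim\eta^{9/10}$ on $B_R$.
\item[(c)] If $k$ and $k'$ are smooth, then
$$\int_{B_R}k'\,(\sG_xk-\Gamma k)=\sigma\eta\,\xi_x\big((\Gamma k)(\Gamma k')\big)+O(\eta).$$
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) follows from \eqref{EqGreen} and the bounds $\Gamma\jy^{-4}\lesssim\jy^{-1}$ and $\Gamma\jy^{-3}\lesssim1$.

\smallskip
$\bullet$ Set $\varrho=\eps+d(\cdot,x)$, $\bar h=h-h(x)$ and $\alpha=0.48$, so that $|\bar h|\lesssim\varrho^\alpha$. Define $N(x+\eps y)=\eta^{-1}\Gamma k(y)$. Then $-\Delta N=k^x$ on $B(x,\eta)$ and
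\begin{equation}\label{EqN}
|N|\lesssim\eta\varrho^{-1},\qquad|\nabla N|\lesssim\eta\varrho^{-2},\qquad|\Delta N|\lesssim\eta^3\varrho^{-4}\leq\eta\varrho^{-3}.
\end{equation}
Let $\bar N=\zeta N$, where $\zeta$ is a cut-off function supported in $B(x,r_0)$ and equal to $1$ on $B(x,r_0/2)$. Write $Gk^x=e^{\bar h}z$. By Lemma \ref{LemGround}, for all $v\in H^1_0(\Omega)$,
$$\mathfrak a(z,v):=\int e^{2\bar h}(\nabla z\cdot\nabla v+zv)=\int e^{\bar h}k^xv.$$
Hence $\mathfrak a(z-\bar N,v)=\int(F\cdot\nabla v+F_0v)$, with
$$F=(1-e^{2\bar h})\nabla\bar N,\qquad F_0=e^{\bar h}k^x+\Delta\bar N-e^{2\bar h}\bar N.$$
We have $|F|\lesssim\eta\varrho^{\alpha-2}$ and $|F_0|\lesssim\eta\varrho^{\alpha-3}$. For the second bound, use $e^{\bar h}k^x+\Delta\bar N=(1-e^{\bar h})\Delta N$ on $B(x,\eta)$, and $|\Delta\bar N|\lesssim\eta\varrho^{-2}$ outside this ball. Recall that $\|\varrho^{-s}\|_p\lesssim\eps^{3/p-s}$ when $sp>3$. So \eqref{EqStamp}, with $6/r=1.97$, gives
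\begin{equation}\label{EqRem}
\|z-\bar N\|_{H^1}\lesssim\eps^\alpha,\qquad\|z-\bar N\|_\infty\lesssim\eta\,\eps^{\alpha-3+6/r}=\eta^{-1/10}.
\end{equation}
Since also $|(e^{\bar h}-1)\bar N|\lesssim\eta\eps^{\alpha-1}\leq\eta^{-1/10}$, we get $|Gk^x-N|\lesssim\eta^{-1/10}$ on $B(x,\eta)$. This is (b).

\smallskip
$\bullet$ Denote with a prime the objects associated with $k'$. By scaling,
$$\int_{B_R}k'\,\sG_xk=\int (k')^x\,Gk^x=\mathfrak a(z,z')=\mathfrak a(z,\bar N')+\mathfrak a(\bar N,z')-\mathfrak a(\bar N,\bar N')+\mathfrak a(z-\bar N,z'-\bar N').$$
The last term is $O(\eps^{2\alpha})=O(\eta)$ by \eqref{EqRem}, and $\int|\bar N\bar N'|\lesssim\eps$. By \eqref{EqN} the products $N'\Delta N$, $N\Delta N'$ and $\nabla N\cdot\nabla N'$ are $O(\eps\varrho^{-4})$, as is $\nabla\bar N\cdot\nabla\bar N'$. The integral of $\eps\varrho^{-4}$ outside $B'=B(x,\eta/2)$ is $O(\eta)$, both on $\T$ and on $\R^3$. Therefore
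$$\int_{B_R}k'\,\sG_xk=-\int_{B'}\Big(e^{\bar h}(N'\Delta N+N\Delta N')+e^{2\bar h}\nabla N\cdot\nabla N'\Big)+O(\eta).$$
Expand the exponentials to first order. The quadratic remainders contribute $O(\int\eps\varrho^{2\alpha-4})=O(\eps^{2\alpha})$. The terms of order zero give $\int_{\R^3}\nabla N\cdot\nabla N'=\int_{\R^3}k'\Gamma k$, up to $O(\eta)$. The terms of order one give $-\int_{B'}\bar h\,\Delta(NN')$. Set $\psi=\chi((\cdot-x)/\eta)NN'$. As $|\Delta\psi|\lesssim\eps\varrho^{-4}$ and $\int_{\R^3\setminus B_R}|k'\Gamma k|\lesssim\eta^2$, we obtain
$$\int_{B_R}k'\,(\sG_xk-\Gamma k)=-\int\bar h\,\Delta\psi+O(\eta).$$
Now $\bar h=\sigma(X-X(x))+O(\varrho^{1/2})$ and $\int\eps\varrho^{-7/2}\lesssim\eta$. Finally
$$-\int\big(X-X(x)\big)\Delta\psi=\langle\xi,\psi\rangle-\int X\psi=\eta\,\xi_x\big((\Gamma k)(\Gamma k')\big)+O(\eps).\qedhere$$
\end{proof}

\subsection{Bubbles and favourable points}\label{SubFav}

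The function $U(y)=(1+|y|^2/3)^{-1/2}$ solves $-\Delta U=U^5$ on $\R^3$. For $q=(y_0,t)\in\R^3\times\R$ with $|q|\leq1$, set
$$U_q(y)=e^{-t/2}U\big(e^{-t}(y-y_0)\big),\qquad Z_{q,i}=\partial_{q_i}U_q\quad(1\le i\le4),\qquad\beta=\int U^5.$$
One has $U_q=\Gamma U_q^5$ and $Z_{q,i}=\Gamma(5U_q^4Z_{q,i})$. The function $U_q$ is comparable to $\jy^{-1}$, and all its derivatives in $q$ are $O(\jy^{-1})$. Set
$$T_q\varphi=\Gamma(5U_q^4\varphi),\qquad\varphi\in L^\infty(\R^3),$$
and let $\Pi_q$ be the projection on the span of the $Z_{q,i}$ that is orthogonal for the pairing $\int U_q^4\varphi\varphi'$.

\begin{lem}\label{LemLinear}
The operator $1-T_q+\Pi_q$ is invertible on $L^\infty(\R^3)$, and its inverse is a norm continuous function of $q$. If $(1-T_q+\Pi_q)\varphi=E$ and $\Pi_qE=0$, then $\varphi-T_q\varphi=E$.
\end{lem}

\begin{proof}
The image of the unit ball by $T_q$ is bounded in $C^1$ and dominated by $C\jy^{-1}$, so $T_q$ is compact. It depends continuously on $q$ in operator norm, as does $\Pi_q$. It is symmetric for the above pairing and fixes the $Z_{q,i}$, so $\Pi_q(1-T_q)=0$. Hence $(1-T_q+\Pi_q)\varphi=E$ implies $\Pi_q\varphi=\Pi_qE$, which proves the last claim. If $E=0$, then $\varphi=T_q\varphi$ is a finite energy solution of $-\Delta\varphi=5U_q^4\varphi$. Such solutions are combinations of the $Z_{q,i}$ \cite{Rey,BE}, so $\varphi=\Pi_q\varphi=0$. The Fredholm alternative concludes the proof.
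\end{proof}

The noise will act on a bubble placed at $x$ through the smooth function
$$\Theta_x(q)=\xi_x(U_q^2).$$
Given $\kappa\in(0,1]$ and $K\geq1$, we call a point $x\in\T$ \emph{$(\kappa,K)$-favourable} at scale $\eta$ if
\begin{equation}\label{EqFav}
\Theta_x(0)\geq K\qquad\text{and}\qquad q\cdot\nabla\Theta_x(q)\leq-K\kappa\ \text{ whenever }|q|=\kappa.
\end{equation}

\begin{prop}\label{PropFav}
There is $\kappa_0\in(0,1]$ such that the following holds almost surely. For every rational $\kappa\in(0,\kappa_0]$, every integer $K$ and every small enough $\eta$, each ball of $\T$ of radius $\eta^{1/2}$ contains at least $1/\eta$ points that are $(\kappa,K)$-favourable and at mutual distances at least $2\eta$.
\end{prop}

\begin{proof}
Set $\Psi(q)=\int U^4U_q^2$. Since $\int U_q^6$ does not depend on $q$, one has
$$\nabla\Psi(0)=0,\qquad\partial_i\partial_j\Psi(0)=-8\int U^4Z_{0,i}Z_{0,j}.$$
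This Hessian is negative definite. So there are $c,\kappa_0>0$ such that $\Psi(0)\geq2c$ and $q\cdot\nabla\Psi(q)\leq-2c|q|^2$ for $|q|\leq\kappa_0$. Fix $\kappa$ and $K$. The functions $\Psi_\eta(q)=\int\chi(\eta\,\cdot)U^4U_q^2$ converge to $\Psi$ in $C^1$. For small $\eta$ we thus have $\Psi_\eta(0)\geq c$, and $q\cdot\nabla\Psi_\eta(q)\leq-c\kappa^2$ for $|q|=\kappa$.

The process $\Theta_x$ has the law of $q\mapsto\xi'(\chi(\eta\,\cdot)U_q^2)$, where $\xi'$ is a white noise on $\R^3$. This process equals $\mathsf n\Psi_\eta+\Theta^\perp$, where $\mathsf n=\xi'(U^4)/\|U^4\|_2^2$ is Gaussian and $\Theta^\perp$ is independent of $\mathsf n$. As $\jy^{-2}\in L^2(\R^3)$, each derivative of $\Theta^\perp$ has a variance that is bounded uniformly in $q$ and $\eta$. The embedding $H^4\subset C^1$ on the unit ball of $\R^4$ gives a constant $C_0$, independent of $\eta$, such that $\|\Theta^\perp\|_{C^1}\leq C_0$ with probability at least $1/2$. On this event \eqref{EqFav} holds as soon as $\mathsf n\geq(K+C_0)/(c\kappa)$. The probability that $x$ is favourable is therefore bounded below by a positive constant, independent of $x$ and of small $\eta$.

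Let $\Lambda\subset\T$ be a deterministic maximal $2\eta$-separated set. The balls $B(x,\eta)$, $x\in\Lambda$, are disjoint, so the points of $\Lambda$ are favourable independently of each other. Each of the $O(\eta^{-3})$ balls $B(x,\eta^{1/2}/2)$, $x\in\Lambda$, contains at least $c'\eta^{-3/2}$ points of $\Lambda$. By Hoeffding's inequality, fewer than $1/\eta$ of them are favourable with probability at most $\exp(-c''\eta^{-3/2})$. Every ball of radius $\eta^{1/2}$ contains one of these balls, so the Borel--Cantelli lemma gives the result.
\end{proof}

We fix for the rest of the paper a realization of the noise for which $W$ and $Z$ exist and the conclusion of Proposition \ref{PropFav} holds. This almost sure event does not depend on $\Omega$, $a$ or $f$.

\section{Weak solutions to the critical equation}\label{SecWeak}

We make the following assumption on the lower order term.

\medskip
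\noindent\textbf{\textsf{Assumption (A) --}} {\it The functions $f$ and $\partial_zf$ are continuous on $\overline\Omega\times\R$, and}
$$|f(x,z)|\lesssim1+|z|^4,\qquad|\partial_zf(x,z)|\lesssim1+|z|^3.$$

\begin{defn}
A \textbf{\textsf{weak solution}} of \eqref{EqMain} is a critical point on $\sE$ of the $C^1$ functional
$$\Phi(u)=\frac12\cQ(u)-\int_\Omega\Big(\frac{u(x)^6}6+\int_0^{u(x)}f(x,z)\,dz\Big)dx.$$
\end{defn}

Set $g(x,z)=z^5+f(x,z)+mz$, so that the equation reads $Au=g(\cdot,u)$. An element of $\fD$ that satisfies this identity is a continuous weak solution.

\subsection{Admissible functions}

The \emph{defect} of a function $w\in\fD$ and the linearized operator at $w$ are
$$\nu(w)=Aw-g(\cdot,w)\in L^2(\Omega),\qquad L_w=A-\partial_zg(\cdot,w).$$
A \emph{step function} is a finite linear combination of indicator functions of closed cubes contained in $\Omega$, with disjoint interiors. We call $w$ \emph{admissible} if $L_w:\fD\to L^2(\Omega)$ is invertible and $\nu(w)$ is a non-zero step function.

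\begin{lem}\label{LemAdm}
\begin{enumerate}
\item[(a)] Let $w\in\fD$ with $L_w$ invertible. Every non-zero step function close enough to $\nu(w)$ in $L^2(\Omega)$ is the defect of an admissible function, which tends uniformly to $w$ as the step function tends to $\nu(w)$.
\item[(b)] The admissible functions are dense in $L^p(\Omega)$ for $1\leq p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\nu:\fD\to L^2(\Omega)$ is $C^1$, with derivative $L_w$ at $w$. So (a) is the inverse function theorem.

For (b) it is then enough to approximate a bounded function $w_0$ by functions $w\in\fD$ with $L_w$ invertible. Set $V_0=\partial_zg(\cdot,w_0)$. By Assumption (A) there is a constant $z_1$ such that $V_1=\partial_zg(\cdot,z_1)\geq V_0+1$. Set $V_\theta=(1-\theta)V_0+\theta V_1$. Each eigenvalue of $A-V_\theta$ is strictly decreasing in $\theta$, so this operator is invertible for some $\theta\in(0,1)$ as small as we like.

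Choose sets $E_n\subset\Omega$ whose indicator functions converge weakly-$*$ to the constant $\theta$. Let $w_n$ equal $z_1$ on $E_n$ and $w_0$ elsewhere. Choose $t_n\in(0,1)$ so small that $\widetilde w_n=P_{t_n}w_n\in\fD$ satisfies $\|\widetilde w_n-w_n\|_2\to0$. The $\widetilde w_n$ are uniformly bounded, and $\partial_zg(\cdot,\widetilde w_n)$ converges weakly-$*$ to $V_\theta$. It follows that $L_{\widetilde w_n}$ is invertible for large $n$. Indeed, normalized elements of the kernels would be bounded in $\sE$, and a subsequence would converge in $L^2$ to a non-zero element of the kernel of $A-V_\theta$. Finally $\limsup_n\|\widetilde w_n-w_0\|_p\lesssim\theta^{1/p}$.
\end{proof}

\subsection{The gluing strategy}

This subsection proves that bubbles can compensate for the defect of any admissible function.

\begin{thm}\label{ThmGlue}
Let $w$ be admissible, with defect $\nu$, and let $3<p<5$ and $\delta>0$. There is a constant $C$ such that the following holds for all small enough $\eta$. There are disjoint finite sets $\Lambda_1,\dots,\Lambda_J\subset\Omega$, with $J\geq1/(C\eta)$ and $\#\Lambda_j\geq1/\eta$, whose union is $2\eta$-separated. Each cube on which $\nu\ne0$ contains one of them. For every choice of points $x_j\in\Lambda_j$, $1\le j\le J$, equation \eqref{EqMain} has a solution $u\in\fD$ such that
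\begin{enumerate}
\item[(a)] $\|u-w\|_p\leq\delta$;
\item[(b)] $\|u\|_\infty\leq C/\eta$, $|u(x_j)|\geq1/(C\eta)$ for all $j$, and $|u|\leq C$ outside $\bigcup_jB(x_j,\eta)$;
\item[(c)] if $\nu\geq0$, the negative parts satisfy $\|u_-\|_6\leq\|w_-\|_6+\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
We use four parameters, chosen in this order: $\tau\in(0,1]$, a rational $\kappa\in(0,\kappa_0]$, an integer $K$, and $\eta$. \emph{The constants in $\lesssim$ and $O(\cdot)$ depend on none of them.} We write $o(1)$ for a quantity that tends to $0$ with $\eta$, uniformly in $j$ and in the unknowns introduced below.

\medskip
\noindent\textbf{\textsf{Step 1 -- The sites.}} Write $\nu=\sum_I\nu_I\mathbf 1_I$, a finite sum over cubes with $\nu_I\neq0$. Cut each cube $I$ into $n_I^3$ equal cubes, where $n_I$ is the integer part of $(|\nu_I|\,|I|/(\beta\eta))^{1/3}$. This gives cells $I_1,\dots,I_J$. Their sides are comparable to $\eta^{1/3}$, their number $J$ is comparable to $1/\eta$, and
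\begin{equation}\label{EqCell}
\int_{I_j}\nu=s_j\beta\eta\,(1+o(1)),
\end{equation}
where $s_j=\pm1$ is the sign of $\nu$ on $I_j$. The cells stay at a fixed distance from $\partial\Omega$, so Proposition \ref{PropGreen} applies at their points. Let $\Lambda_j$ be the set of $(\kappa,K)$-favourable points that Proposition \ref{PropFav} provides in the ball of radius $\eta^{1/2}$ around the center of $I_j$. Pick $x_j\in\Lambda_j$. These points are at mutual distances $\gtrsim\eta^{1/3}$. Set $D_j=B(x_j,\eta)\subset I_j$ and $D=\bigcup_jD_j$, so that $|D|\lesssim\eta^2$.

\medskip
\noindent\textbf{\textsf{Step 2 -- The ansatz.}} The unknown $\big((q_j,\varphi_j)_{j\leq J},\omega\big)$ ranges over the closed convex subset $\mathcal K$ of the Banach space $\big(\R^4\times L^\infty(\R^3)\big)^J\times C(\overline\Omega)$ defined by
$$|q_j|\leq\kappa,\qquad\|\varphi_j\|_\infty\leq\eta^{4/5},\qquad\|\omega\|_{C^\gamma}\leq\tau.$$
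Write $U_j=U_{q_j}$ and set
$$k_j(y)=s_j\eta^5g\Big(x_j+\eps y,\ s_j\eta^{-1}\big(U_j(y)+\varphi_j(y)\big)\Big)\qquad(y\in B_R),$$
$$\rho=\sum_js_jk_j^{x_j},\qquad u=w+\omega+G(\rho-\nu).$$
By Assumption (A), $k_j=(U_j+\varphi_j)^5+O\big(\eta|U_j+\varphi_j|^4+\eta^5\big)$. On $B_R$ one has $\eta\lesssim\jy^{-1}$, hence $|\varphi_j|^5\le\eta^4\lesssim\eta\jy^{-3}$. Taylor's formula gives
\begin{equation}\label{EqTaylor}
k_j=U_j^5+5U_j^4\varphi_j+O\big(\eta\jy^{-3}\big)\qquad\text{on }B_R.
\end{equation}
In particular
\begin{equation}\label{EqMass}
|k_j|\lesssim\jy^{-4},\qquad\int k_j^{x_j}=\eta\int_{B_R}k_j=\eta\big(\beta+O(\kappa)+o(1)\big).
\end{equation}

Let $x\in\Omega$, and let $x_j$ be a site closest to $x$. For $i\neq j$ we have $d(x,x_i)\gtrsim\eta^{1/3}$, so Proposition \ref{PropGreen}(a) gives
$$|Gk_i^{x_i}(x)|\lesssim\frac{\eta}{d(x,x_i)}\lesssim\int_{I_i}\frac{dx'}{d(x,x')}.$$
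The sum of these integrals is $O(1)$. Moreover $|Gk_j^{x_j}(x)|\lesssim1$ if $x\notin D_j$. Hence
\begin{equation}\label{EqBackground}
u=O(1)\ \text{ on }\Omega\setminus D,\qquad u=s_jGk_j^{x_j}+O(1)\ \text{ on }D_j.
\end{equation}

By \eqref{EqCell} and \eqref{EqMass}, the function $s_jk_j^{x_j}-\mathbf 1_{I_j}\nu$, which is supported in $I_j$, has $L^1$ norm $O(\eta)$ and integral $\eta(O(\kappa)+o(1))$. If $\|\psi\|_2\leq1$, then $G\psi$ is bounded in $C^\gamma$ and oscillates by $O(\eta^{\gamma/3})$ on $I_j$. Summing over $j$ gives $|\int(\rho-\nu)G\psi|\lesssim\kappa+o(1)$, that is
\begin{equation}\label{EqWeak}
\|G(\rho-\nu)\|_2\lesssim\kappa+o(1).
\end{equation}

\medskip
\noindent\textbf{\textsf{Step 3 -- The outer problem.}} Define
$$\widehat\omega=L_w^{-1}\Big(\mathbf 1_{\Omega\setminus D}\,g(\cdot,u)-g(\cdot,w)-\partial_zg(\cdot,w)\,\omega\Big).$$
The function in parentheses is the sum of
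$$\mathbf 1_{\Omega\setminus D}\big(g(\cdot,u)-g(\cdot,w+\omega)\big),\qquad-\mathbf 1_D\,g(\cdot,w+\omega),\qquad g(\cdot,w+\omega)-g(\cdot,w)-\partial_zg(\cdot,w)\omega.$$
The first term has $L^2$ norm $\lesssim\kappa+o(1)$, by \eqref{EqBackground} and \eqref{EqWeak}. The second has $L^2$ norm $O(\eta)$. The third is bounded by $\tau\varpi(\tau)$, where $\varpi$ is the modulus of continuity of $\partial_zg$ on $\overline\Omega\times\{|z|\leq\|w\|_\infty+1\}$. Since $L_w^{-1}$ maps $L^2$ to $C^\gamma$,
$$\|\widehat\omega\|_{C^\gamma}\lesssim\tau\varpi(\tau)+\kappa+o(1).$$
We take $\tau$ small, then $\kappa$ small compared with $\tau$, so that $\|\widehat\omega\|_{C^\gamma}\leq\tau$ for small $\eta$.

\medskip
\noindent\textbf{\textsf{Step 4 -- The inner problems.}} Define $E_j\in L^\infty(\R^3)$ and $c_j\in\R^4$ by
$$E_j(y)=\mathbf 1_{B_R}(y)\Big(s_j\eta\,u(x_j+\eps y)-U_j(y)-T_{q_j}\varphi_j(y)\Big),\qquad c_{j,i}=\int5U_j^4Z_{q_j,i}\,E_j.$$
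By \eqref{EqBackground}, $s_j\eta\,u(x_j+\eps\,\cdot)=\sG_{x_j}k_j+O(\eta)$ on $B_R$. Insert the expansion \eqref{EqTaylor}. Its last term contributes $O(\eta)$, by Proposition \ref{PropGreen}(a). Its second term contributes $T_{q_j}\varphi_j+O(\eta^{4/5+9/10})$, by Proposition \ref{PropGreen}(b). So
$$E_j=\mathbf 1_{B_R}\big(\sG_{x_j}U_j^5-\Gamma U_j^5\big)+O(\eta).$$
Items (b) and (c) of the same proposition, the latter with $\Gamma k=U_j$ and $\Gamma k'=Z_{q_j,i}$, now yield
$$\|E_j\|_\infty\lesssim\eta^{9/10},\qquad c_j=\frac{\sigma\eta}2\,\nabla\Theta_{x_j}(q_j)+O(\eta).$$
The constant in this last $O(\eta)$ does not depend on $K$. By \eqref{EqFav} we can thus fix $K$ so large that
\begin{equation}\label{EqInward}
q_j\cdot c_j<0\qquad\text{whenever }|q_j|=\kappa.
\end{equation}
Let $\pi$ be the nearest point projection of $\R^4$ on the ball $\{|q|\leq\kappa\}$, and set
$$\widehat q_j=\pi(q_j+c_j),\qquad\widehat\varphi_j=(1-T_{q_j}+\Pi_{q_j})^{-1}E_j.$$
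By Lemma \ref{LemLinear}, $\|\widehat\varphi_j\|_\infty\lesssim\eta^{9/10}$, so $\|\widehat\varphi_j\|_\infty\leq\eta^{4/5}$ for small $\eta$.

\medskip
\noindent\textbf{\textsf{Step 5 -- The fixed point.}} Fix such an $\eta$. The map $\big((q_j,\varphi_j)_j,\omega\big)\mapsto\big((\widehat q_j,\widehat\varphi_j)_j,\widehat\omega\big)$ sends $\mathcal K$ continuously into itself. Its image is relatively compact. Indeed $\widehat\omega$ stays in a ball of $C^\gamma$, and $E_j$ is $\mathbf 1_{B_R}$ times an element of a bounded subset of $C^\gamma(\overline{B_R})$. Schauder's theorem gives a fixed point.

At this point $q_j=\pi(q_j+c_j)$. Either $c_j=0$, or $|q_j|=\kappa$ and $c_j$ is a positive multiple of $q_j$. The second case is excluded by \eqref{EqInward}. So $\Pi_{q_j}E_j=0$, and Lemma \ref{LemLinear} gives $\varphi_j-T_{q_j}\varphi_j=E_j$. On $B_R$ this reads
\begin{equation}\label{EqProfile}
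s_j\eta\,u(x_j+\eps y)=U_j(y)+\varphi_j(y).
\end{equation}
By the definition of $k_j$ we get $\rho=\mathbf 1_Dg(\cdot,u)$. The identity $\omega=\widehat\omega$ says that $\omega\in\fD$ and $A\omega=\mathbf 1_{\Omega\setminus D}\,g(\cdot,u)-g(\cdot,w)$. Thus $u\in\fD$ and
$$Au=\big(g(\cdot,w)+\nu\big)+A\omega+(\rho-\nu)=g(\cdot,u).$$

Item (b) follows from \eqref{EqBackground} and \eqref{EqProfile}. On $\Omega\setminus D$ the function $u-w$ is $O(1)$, and its $L^2$ norm is $\lesssim\tau+\kappa+o(1)$. It is therefore as small as we like in $L^6(\Omega\setminus D)$ if $\tau$ and $\eta$ are small enough. On $D_j$ we have $|u-w|\lesssim\eta/(\eps+d(\cdot,x_j))$, so
$$\int_D|u-w|^p\lesssim J\,\eta^p\eps^{3-p}\lesssim\eta^{5-p}=o(1).$$
This proves (a). If $\nu\geq0$, all the $s_j$ equal $1$ and \eqref{EqProfile} gives $u\geq-\eta^{-1/5}$ on $D$. Then $\int_Du_-^6\lesssim\eta^{2-6/5}=o(1)$, which proves (c).
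\end{proof}

\subsection{Density and multiplicity results}

Smooth functions are not suitable test functions for $H$. We use instead the space
$$\cT=\big\{\psi\in\fD\,;\ (-H+a)\psi\in L^\infty(\Omega)\big\}.$$
It contains $P_t(L^\infty)$ for all $t>0$, so it is dense in $L^2(\Omega)$. A function $u\in L^1(\Omega)$ is a \emph{very weak solution} of \eqref{EqMain} if, for all $\psi\in\cT$, the function $u^5\psi$ is integrable and
$$\int u\,(-H+a)\psi=\int\big(u^5+f(\cdot,u)\big)\psi.$$
Weak solutions are very weak solutions. We can now state the main result.

\begin{thm}\label{ThmDense}
Let $\sigma>0$. Almost surely, the following holds for every $a\in L^2(\Omega)$ and every $f$ that satisfies Assumption (A).
\begin{enumerate}
\item[(a)] For $1\leq p<5$, the continuous weak solutions of \eqref{EqMain} are dense in $L^p(\Omega)$. More precisely, for every non-empty open set $\mathcal O\subset L^p(\Omega)$ there is $c>0$ such that, for all large $M$, the set $\mathcal O$ contains at least $M^{cM}$ of them with $\|u\|_\infty\leq M$.
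\item[(b)] The set of weak solutions is nowhere dense in $L^5(\Omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume $p>3$. By Lemma \ref{LemAdm} the set $\mathcal O$ contains a closed ball of radius $\delta$ centered at an admissible function. Apply Theorem \ref{ThmGlue}, with the dyadic number $\eta$ such that $C/\eta\leq M<2C/\eta$. Two different choices $(x_j)$ and $(x_j')$ give different solutions $u$ and $u'$. Indeed if $x_j\neq x_j'$, then $x_j$ lies in none of the balls $B(x_i',\eta)$, so $|u'(x_j)|\leq C<1/(C\eta)\leq|u(x_j)|$ for small $\eta$. The number of choices is at least $(1/\eta)^{1/(C\eta)}\geq M^{cM}$.

(b) The very weak solutions that belong to $L^5(\Omega)$ form a closed subset of that space. This subset contains no admissible function, as the defect of such a function is not zero. Its complement is thus dense, by Lemma \ref{LemAdm}.
\end{proof}

\section{Positive solutions}\label{SecPositive}

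We now take $f=0$ and look for positive solutions of
\begin{equation}\label{EqPure}
(-H+a)u=u^5.
\end{equation}
Let $\lambda_0$ be the lowest eigenvalue of $-H+a$ on $\Omega$. Testing against the associated positive eigenfunction shows that there is no positive solution if $\lambda_0\leq0$. So we assume $\lambda_0>0$. Then $\cQ(u)\gtrsim\|u\|_6^2$ on $\sE$, and $(-H+a)^{-1}=\int_0^\infty e^{mt}P_t\,dt$ has a positive kernel. In particular a non-negative, non-zero solution is positive. Testing \eqref{EqPure} against $u_-$ gives $\cQ(u_-)=\|u_-\|_6^6$, so there is $c_0>0$ such that every weak solution satisfies
\begin{equation}\label{EqGap}
\|u_-\|_6<c_0\quad\Longrightarrow\quad u\geq0.
\end{equation}

\subsection{The closure of the set of positive solutions}

Let $\cS_p$ be the set of non-negative \emph{supersolutions} in $L^p(\Omega)$, that is, of functions $u\geq0$ in that space such that
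$$\int u\,(-H+a)\psi\geq\int u^5\psi\qquad\text{for all }\psi\in\cT\text{ with }\psi\geq0.$$
This set is convex, and it is closed in $L^p(\Omega)$ by Fatou's lemma. It contains the small positive multiples of $\psi_*=(-H+a)^{-1}\mathbf 1\in\cT$.

\begin{thm}\label{ThmPositive}
Let $\sigma>0$. Almost surely, the following holds for every $a\in L^2(\Omega)$ with $\lambda_0>0$ and every $1\leq p<5$.
\begin{enumerate}
\item[(a)] The closure in $L^p(\Omega)$ of the set of positive weak solutions of \eqref{EqPure} is $\cS_p$. For every non-empty relatively open set $\mathcal O\subset\cS_p$ there is $c>0$ such that, for all large $M$, the set $\mathcal O$ contains at least $M^{cM}$ positive continuous weak solutions with $\|u\|_\infty\leq M$.
\item[(b)] There is a dense $G_\delta$ subset of $\cS_p$ whose elements are very weak solutions of \eqref{EqPure} that are essentially unbounded on every non-empty open subset of $\Omega$.
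\end{enumerate}
\end{thm}

\begin{proof}
(a) Positive solutions belong to the closed set $\cS_p$. Conversely, let $u\in\cS_p$. Since $0$ is a limit of the functions $t\psi_*$, we may assume $u\neq0$. For $s>0$ the function $w_s=P_su\in\fD$ is positive in $\Omega$, and it tends to $u$ in $L^p$ as $s\to0$. Set $\theta_s=\|P_s\mathbf 1\|_\infty$. The inequality $P_se^h\leq e^h$, the H\"older continuity of $h$ and the Gaussian bound give $\theta_s\leq1+O(s^{1/5})$. Jensen's inequality gives $w_s^5\leq\theta_s^4P_s(u^5)$. If $\psi\in\cT$ is non-negative, then so is $P_s\psi\in\cT$, and
$$\int\psi\,(-H+a)w_s=\int u\,(-H+a)P_s\psi\geq\int u^5P_s\psi\geq\theta_s^{-4}\int w_s^5\psi.$$
Taking $\psi=P_rk$, with $k\geq0$ bounded and $r\to0$, we get $(-H+a)w_s\geq\theta_s^{-4}w_s^5$ almost everywhere. The defect of $tw_s$ is thus non-negative for $0<t<1/\theta_s$. Each eigenvalue of $L_{tw_s}=-H+a-5t^4w_s^4$ is strictly decreasing in $t$, so this operator is invertible for all but countably many $t$.

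Take $s$ close to $0$ and such a $t$ close to $1$. Approximate $\nu(tw_s)$ in $L^2$ by a non-negative step function, which we may take positive on some cube inside any prescribed ball $B\subset\Omega$. Lemma \ref{LemAdm}(a) gives an admissible function $w$ with this defect, as close to $u$ in $L^p$ as we like, and with $\|w_-\|_6<c_0/2$. Apply Theorem \ref{ThmGlue} with $\delta<c_0/2$ small. By its item (c) and \eqref{EqGap}, the solutions it produces are positive. They are counted as in the proof of Theorem \ref{ThmDense}.

(b) The function $\mathcal D(u)=\int(u-u^5\psi_*)$ is non-negative on $\cS_p$. It is upper semicontinuous by Fatou's lemma, and it vanishes on solutions. By (a), the sets $\{\mathcal D<1/n\}$ are open and dense in $\cS_p$. Suppose $\mathcal D(u)=0$. Every $\psi\in\cT$ satisfies $|\psi|\leq C\psi_*$, with $C=\|(-H+a)\psi\|_\infty$. Testing the supersolution inequality against $C\psi_*\pm\psi$ shows that $u$ is a very weak solution.

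For a ball $B\subset\Omega$ and an integer $n$, the set $\{u\in\cS_p\,;\ u\leq n\text{ a.e. on }B\}$ is closed. Its complement is dense, because the continuous solutions built in (a) exceed $1/(C\eta)$ at some point $x_j\in B$. We conclude by Baire's theorem, with $B$ ranging over a countable basis of balls.
\end{proof}

\subsection{Ground states}

Let $S=\|U\|_6^4$ be the best constant in the Sobolev inequality $S\|v\|_6^2\leq\|\nabla v\|_2^2$ on $\R^3$. Without noise, and for large constant $a$, the infimum in the next statement equals $S$ and is not attained \cite{BN,HV}. A single favourable point changes this.

\begin{thm}\label{ThmGround}
Let $\sigma>0$. Almost surely, for every $a\in L^2(\Omega)$ with $\lambda_0>0$, the infimum
$$S_a=\inf_{u\in\sE\setminus\{0\}}\frac{\cQ(u)}{\|u\|_6^2}$$
satisfies $0<S_a<S$ and is attained. A multiple of a minimizer is a positive weak solution of \eqref{EqPure}, of least energy among the non-zero weak solutions.
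\end{thm}

\begin{proof}
Take $k=U^5$ and $u=Gk^x$, where $x$ is a $(\kappa,K)$-favourable point at a fixed distance from $\partial\Omega$. If $K$ is large and $\eta$ is small, Proposition \ref{PropGreen}(c) gives
$$\mathcal I:=\int k^xu=\|U\|_6^6+\sigma\eta\,\Theta_x(0)+O(\eta)\geq\|U\|_6^6+\eta.$$
By Proposition \ref{PropGreen}(a), $\cQ(u)=\mathcal I-m\|u\|_2^2=\mathcal I+O(\eta^2)$. By H\"older's inequality, $\mathcal I\leq\|U\|_6^5\|u\|_6$. So, for small $\eta$,
$$S_a\leq\frac{\|U\|_6^{10}}{\mathcal I}\big(1+O(\eta^2)\big)<S.$$

The rest is the argument of \cite{BN}. Given $\delta>0$, take a smooth partition of unity $\sum_i\zeta_i^2=1$ such that $h$ is almost constant on the support of each $\zeta_i$. Apply the Euclidean Sobolev inequality to the functions $\zeta_ie^{-h}u$. As $\|u\|_6^2\leq\sum_i\|\zeta_iu\|_6^2$, Lemma \ref{LemGround} gives
$$(S-\delta)\|u\|_6^2\leq\cQ(u)+C_\delta\|u\|_2^2,\qquad u\in\sE.$$
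Let $u_n\geq0$ be a minimizing sequence with $\|u_n\|_6=1$. Along a subsequence it converges to some $u$ weakly in $\sE$, in $L^2$ and almost everywhere, and $\|u_n-u\|_6$ has a limit $\ell$. The Brezis--Lieb lemma \cite{BL} gives $\|u\|_6^6+\ell^6=1$, hence $\|u\|_6^2+\ell^2\geq1$. Then
$$S_a=\cQ(u)+\lim_n\cQ(u_n-u)\geq S_a\|u\|_6^2+S\ell^2\geq S_a+(S-S_a)\ell^2.$$
So $\ell=0$ and $u$ is a minimizer. The function $S_a^{1/4}u$ solves \eqref{EqPure} and has energy $S_a^{3/2}/3$. Any non-zero weak solution $v$ satisfies $\|v\|_6^6=\cQ(v)\geq S_a\|v\|_6^2$, so $\Phi(v)=\|v\|_6^6/3\geq S_a^{3/2}/3$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} R. Allez and K. Chouk, \emph{The continuous Anderson hamiltonian in dimension two}. arXiv:1511.02718.

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}. J. Funct. Anal. 168 (1999).

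\bibitem{BER} I. Bailleul, H. Eulry and T. Robert, \emph{Variational methods for some singular stochastic elliptic PDEs}. arXiv:2202.09628.

\bibitem{BM} M. Berti and A. Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}. J. Funct. Anal. 180 (2001).

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}. J. Funct. Anal. 100 (1991).

\bibitem{Bre} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}. J. Amer. Math. Soc. 21 (2008).

\bibitem{BLi} H. Brezis and Y.Y. Li, \emph{Some nonlinear elliptic equations have only constant solutions}. J. Partial Diff. Eqs. 19 (2006).

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}. Proc. Amer. Math. Soc. 88 (1983).

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}. Comm. Pure Appl. Math. 36 (1983).

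\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}. Coll\`ege de France Seminar, Vol. II, Pitman (1982).

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, \emph{The Euler equations as a differential inclusion}. Ann. of Math. 170 (2009).

\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}. Comm. Pure Appl. Math. 60 (2007).

\bibitem{Dru} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002).

\bibitem{DL} O. Druet and P. Laurain, \emph{Stability of the Poho\v zaev obstruction in dimension 3}. J. Eur. Math. Soc. 12 (2010).

\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}. Second edition, Edizioni della Normale (2012).

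\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}. Second edition, Springer (1983).

\bibitem{GUZ} M. Gubinelli, B. Ugurcan and I. Zachhuber, \emph{Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions}. Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).

\bibitem{HV} E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).

\bibitem{Lab} C. Labb\'e, \emph{The continuous Anderson Hamiltonian in $d\leq3$}. J. Funct. Anal. 277 (2019).

\bibitem{LZ} Y.Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}. Commun. Contemp. Math. 1 (1999).

\bibitem{Mac} S. Mackowiak, \emph{Standing waves of the Anderson-Gross-Pitaevskii equation}. arXiv:2512.22960.

\bibitem{MvZ} T. Matsuda and W. van Zuijlen, \emph{Anderson Hamiltonians with singular potentials}. arXiv:2211.01199.

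\bibitem{MO} A. Mouzard and E.M. Ouhabaz, \emph{A simple construction of the Anderson operator via its quadratic form in dimensions two and three}. arXiv:2309.02821.

\bibitem{Poh} S. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}. Soviet Math. Dokl. 6 (1965).

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}. J. Funct. Anal. 89 (1990).

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}. J. Differential Geom. 36 (1992).

\bibitem{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}. Ann. Inst. Fourier 15 (1965).

\bibitem{WY} J. Wei and S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}. J. Funct. Anal. 258 (2010).

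\bibitem{ZD} Q. Zhang and J. Duan, \emph{Constraint minimization problem of the nonlinear Schr\"odinger equation with the Anderson Hamiltonian}. arXiv:2111.10313.

\end{thebibliography}

\end{document}
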